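\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rlt}{\rho_{<}}
\newcommand{\exlt}{\operatorname{ex}_{<}}
\newcommand{\Lag}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\title{Harmonic means and relative Tur\'an densities\\ of ordered graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine every number that occurs as the relative Tur\'an density of an ordered graph. These numbers are exactly
\[
1-\frac1s,\qquad s=\frac{2p_1q_1}{p_1+q_1}+\cdots+\frac{2p_kq_k}{p_k+q_k},
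\]
where $k$ and all $p_j,q_j$ are positive integers. This solves a problem of Brada\v c, Gishboliner, Illingworth, Janzer, Ranganathan, Versteegen and Williams, and shows that their undecided value $7/12$ occurs. The main step is a Hedetniemi-type product theorem for a family of staircase digraphs. We also prove that the template identity $\rlt(F)=\lambda(F)$, obtained by Chen for triangle-tails and by Brada\v c et al.\ for all ordered graphs, holds for ordered hypergraphs of every uniformity. In particular, the ascending $3$-uniform path with two edges has relative density $1/3$, which answers a question of Reiher, R\"odl, Sales and Schacht.
\end{abstract}

\section{Introduction}

An ordered $r$-graph is an $r$-uniform hypergraph whose vertex set is linearly ordered, and copies must respect the order. Throughout, $r\ge2$ and the forbidden ordered $r$-graph $F$ is finite and has at least one edge. Write $\exlt(G,F)$ for the largest number of edges in an $F$-free spanning subgraph of $G$. The relative Tur\'an density of $F$ is
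\[
\rlt(F)=\inf_G\frac{\exlt(G,F)}{e(G)},
\]
where $G$ ranges over the finite ordered $r$-graphs with at least one edge.

For unordered graphs, the Erd\H os--Stone--Simonovits theorem shows that the possible Tur\'an densities are the numbers $1-1/s$ with $s$ a positive integer~\cite{ES46,ES66}. Pach and Tardos showed that the same values arise for ordered graphs in complete hosts~\cite{PT06}. Reiher, R\"odl, Sales and Schacht defined $\rlt$ and found new values by computing it for monotone paths~\cite{RRSS25}. King, Lidick\'y, Ouyang, Pfender, Wang and Xiang gave bounds for the chorded paths $Q_{a,b}$~\cite{KLOPWX25}.

The graph $Q_{2,b}$ is a triangle with a monotone tail of $b$ edges attached at its last vertex. Chen~\cite{Chen26} proved that
\[
\rlt(Q_{2,b})=\lambda(Q_{2,b})=\frac12\qquad(b\ge1).
\]
Here $\lambda(F)$ is the best density obtained by labelling vertices at random and keeping the edges whose label sequences belong to a fixed $F$-avoiding template; see Definition~\ref{def:template}. The strongest earlier result is that of Brada\v c, Gishboliner, Illingworth, Janzer, Ranganathan, Versteegen and Williams~\cite{BGIJRVW}. They proved $\rlt(F)=\lambda(F)$ for every ordered graph, showed that this number is rational and computable, and evaluated it for all $Q_{a,b}$.

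The key problem left open in~\cite{BGIJRVW} is to determine which numbers are relative densities of ordered graphs. That paper lists the values below $1/2$ and announces the values in $[1/2,2/3)$, apart from $7/12$, which it leaves undecided. We solve the problem on the whole interval $[0,1]$. Let
\[
h(p,q)=\frac{2pq}{p+q}
\]
be the harmonic mean of $p$ and $q$, and let $\Sigma$ be the set of non-empty finite sums of numbers $h(p,q)$ with $p,q$ positive integers. Summands may repeat.

\begin{theorem}[Main theorem]\label{thm:main}
\[
\{\rlt(F):F\text{ is an ordered graph}\}=\Bigl\{1-\frac1s:s\in\Sigma\Bigr\}.
\]
\end{theorem}

Sums of copies of $h(1,1)=1$ give the classical values, and $h(1,t)$ gives the density of the monotone path with $t$ edges. Since $h(2,3)=12/5$, the value $7/12$ occurs.

Our second theorem extends the template identity from graphs to all uniformities.

\begin{theorem}[Template identity]\label{thm:template}
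For every $r\ge2$ and every ordered $r$-graph $F$,
\[
\rlt(F)=\lambda(F).
\]
\end{theorem}

The case $r=2$ is the theorem of~\cite{BGIJRVW}. Our proof is different and uses no regularity lemma. As an application, let $P^{(r)}_k$ be the ascending path on $[k+r-1]$ with the $k$ edges $\{i,\ldots,i+r-1\}$. Reiher et al.\ asked for $\rlt(P^{(r)}_2)$, and in particular whether $\rlt(P^{(3)}_2)=1/3$~\cite{RRSS25}. The following result answers this for every odd $r$.

\begin{corollary}\label{cor:paths}
If $k$ divides $r-1$, then
\[
\rlt(P^{(r)}_k)=\Bigl(1-\frac1k\Bigr)\Bigl(1-\frac1r\Bigr).
\]
\end{corollary}

The optimization behind this corollary is not new. In the language of random hypergraphs it was solved by Trotter and Winkler for $(r,k)=(3,2)$~\cite{TW98}, and more generally by Majer and Novaga~\cite{MN12}. Theorem~\ref{thm:template} identifies it with the relative density. We also describe all ordered graphs of relative density $1/2$ (Proposition~\ref{prop:half}), which recovers the triangle-tail theorem.

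To prove Theorem~\ref{thm:template}, we convert weighted hosts into unweighted ones, apply minimax and Ramsey's theorem, and then use Kallenberg's representation of spreadable arrays. The passage to spreadable arrays follows the treatment of monotone paths in~\cite{MN12}.

Theorem~\ref{thm:main} consists of two inclusions. The first says that Lagrangians of loopless digraphs have the stated form. This belongs to the extremal theory of digraphs begun by Brown, Erd\H os and Simonovits~\cite{BES73,BES85}. To our knowledge, its connection with graphs of least eigenvalue greater than $-2$ goes back to Sidorenko and to R\"odl and Sidorenko~\cite{Sid93,RS95}. We include a short proof and claim no novelty for this inclusion.

The new part is that each value is realized by a \emph{single} graph. For the related coloured Tur\'an density, Chen, Lamaison, Li and Liu realized all digraph Lagrangians by finite families~\cite{CLLL26}. A single graph has to map to all denser templates at once, so we build it from their product, as Kr\'al', Ku\v cer\'ak, Lamaison and Tardos did for uniform Tur\'an density~\cite{KKLT25}. The difficulty is that a product can map to a target to which none of its factors maps. We construct a target for each $s\in\Sigma$ with $s\ge2$ for which this does not happen.

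\subsection*{Organization}

Section~\ref{sec:prelim} defines templates and states the results we quote. Section~\ref{sec:identity} proves Theorem~\ref{thm:template} and Corollary~\ref{cor:paths}. Section~\ref{sec:minimal} studies minimal digraphs. Section~\ref{sec:stair} constructs the staircase targets, and Section~\ref{sec:product} proves the product theorem. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:half} treats the value $1/2$.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Templates]\label{def:template}
An $r$-template is a set $A\subseteq Q^r$ on a finite non-empty label set $Q$. We write $F\to A$ if there is a map $\phi:V(F)\to Q$ with $(\phi(v_1),\ldots,\phi(v_r))\in A$ for every edge $v_1<\cdots<v_r$ of $F$. Otherwise $A$ avoids $F$. Put
\[
\Lag(A)=\max_x\sum_{a\in A}x_{a_1}\cdots x_{a_r},
\qquad
\lambda(F)=\sup\{\Lag(A):A\text{ avoids }F\},
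\]
where $x$ ranges over probability vectors on $Q$. We call $\Lag(A)$ the Lagrangian of $A$.
\end{definition}

For two templates, $A\to A'$ means that some map of labels sends every tuple of $A$ to a tuple of $A'$. Pushing $x$ forward along this map shows that $\Lag(A)\le\Lag(A')$.

The next lemma is the usual random labelling argument, as in~\cite{Chen26,BGIJRVW}.

\begin{lemma}[Lower bound]\label{lem:lower}
For every ordered $r$-graph $F$, we have $\rlt(F)\ge\lambda(F)$.
\end{lemma}

\begin{proof}
Let $A$ avoid $F$, and let $x$ attain $\Lag(A)$. Give the vertices of a host independent labels with law $x$, and keep an edge when its labels, read in increasing vertex order, form a tuple of $A$. The result is $F$-free, and each edge survives with probability $\Lag(A)$.
\end{proof}

\begin{theorem}[Monotone paths~\cite{RRSS25}]\label{thm:paths}
For every $t\ge1$, we have $\rlt(P^{(2)}_t)=(t-1)/(2t)$.
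\end{theorem}

A random ordered $r$-graph on $\N$ is \emph{spreadable} (or contractable) if, for each $j$, all $j$-element sets induce random ordered $r$-graphs with the same law. Given numbers $\xi_S$ indexed by sets, and an $r$-set $e=\{v_1<\cdots<v_r\}$, write
\[
\xi[e]=\bigl(\xi_{\{v_i:i\in I\}}\bigr)_{I\subseteq[r]}.
\]
This vector has $2^r$ coordinates, including one for $I=\emptyset$.

\begin{theorem}[Kallenberg~\cite{Kal92}; see {\cite[Theorem 7.15]{Kal05}}]\label{thm:kallenberg}
For every spreadable random $r$-graph $H$ on $\N$ there is a Borel set $B\subseteq[0,1]^{2^r}$ such that $H$ has the same law as $\{e:\xi[e]\in B\}$. Here the $\xi_S$, for $S\subseteq\N$ with $|S|\le r$, are independent and uniform on $[0,1]$.
\end{theorem}

For a Euclidean lattice $L$, its dual $L^*$ consists of the vectors in the span of $L$ that have integer inner product with every vector of $L$.

\begin{theorem}[Root lattices; see {\cite[Chapter 4]{CS99}}]\label{thm:roots}
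A Euclidean lattice that has integer inner products and is generated by vectors of squared length $2$ is an orthogonal direct sum of lattices $\mathsf A_k$ $(k\ge1)$, $\mathsf D_k$ $(k\ge4)$, $\mathsf E_6$, $\mathsf E_7$ and $\mathsf E_8$. The lattice $\mathsf E_8$ equals its dual. For the others, the least squared length in a non-zero coset of $L$ in $L^*$ is as follows:
\[
\mathsf A_k:\ \frac{pq}{p+q}\ \ (p,q\ge1,\ p+q=k+1),
\qquad
\mathsf D_k:\ 1\text{ or }\frac k4,
\qquad
\mathsf E_6:\ \frac43,
\qquad
\mathsf E_7:\ \frac32.
\]
\end{theorem}

\section{The template identity in every uniformity}\label{sec:identity}

Fix an ordered $r$-graph $F$ and put $\rho=\rlt(F)$.

\begin{lemma}[Weighted hosts]\label{lem:weights}
For all $n\ge r$ and all non-negative weights $w_e$ on the $r$-subsets of $[n]$, there is an $F$-free ordered $r$-graph $H$ on $[n]$ with
\[
\sum_{e\in H}w_e\ge\rho\sum_e w_e.
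\]
\end{lemma}

\begin{proof}
There are finitely many choices of $H$. By continuity and scaling, we may therefore assume that all $w_e$ lie in $[q]$ for some positive integer $q$. Let $Z$ be the set of functions from $\binom{[n]}r$ to $\Z/q\Z$. Order $[n]\times Z$ by the first coordinate, breaking ties arbitrarily. For $e\in\binom{[n]}r$, let $G_e$ consist of the sets $\{(i,z_i):i\in e\}$ with
\[
\sum_{i\in e}z_i(e)\in\{1,\ldots,w_e\}\pmod q.
\]
Then $|G_e|=w_e|Z|^r/q$. Let $G=\bigcup_eG_e$, and take an $F$-free spanning subgraph $G'$ with $e(G')\ge\rho\,e(G)$.

Choose $z_1,\ldots,z_n\in Z$ independently and uniformly. Put $\hat e=\{(i,z_i):i\in e\}$, and let $\mathcal E_e$ be the event $\hat e\in G_e$. This event depends only on the values $z_i(e)$ with $i\in e$. Every $r$-set $e'\ne e$ has a vertex outside $e$. Hence, given $(z_i)_{i\in e}$, the events $\mathcal E_{e'}$ with $e'\ne e$ are independent and have probabilities $w_{e'}/q$.

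Now condition on all the events $\mathcal E_e$. By the preceding paragraph, each $\hat e$ is uniform in $G_e$. The $r$-graph $H=\{e:\hat e\in G'\}$ is isomorphic to an ordered subgraph of $G'$, so it is $F$-free. Its expected weight is
\[
\sum_e w_e\frac{|G'\cap G_e|}{|G_e|}
=\frac{q\,e(G')}{|Z|^r}
\ge\rho\,\frac{q\,e(G)}{|Z|^r}
=\rho\sum_ew_e.\qedhere
\]
\end{proof}

\begin{lemma}[Spreadable model]\label{lem:spread}
There is a spreadable random $r$-graph on $\N$ that is almost surely $F$-free and contains each $r$-set with probability at least $\rho$.
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which one player chooses an $F$-free $H$ on $[n]$, the other chooses an $r$-set $e$, and the first player receives $1$ if $e\in H$ and $0$ otherwise. By Lemma~\ref{lem:weights} and the minimax theorem, there is a random $F$-free $H_n$ on $[n]$ that contains each $r$-set with probability at least $\rho$.

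Fix $k\ge r$. For $r\le j\le k$, partition the compact set of laws of ordered $r$-graphs on $j$ vertices into finitely many parts of total variation diameter at most $1/k$. Colour each $j$-subset of $[n]$ by the part containing the law that $H_n$ induces on it. For large $n$, Ramsey's theorem gives a $k$-set that is homogeneous for all these colourings. Restrict $H_n$ to this set, relabel it as $[k]$, and add isolated vertices to obtain a random $r$-graph on $\N$.

The space of $r$-graphs on $\N$ is compact, so these laws converge weakly along a subsequence as $k\to\infty$. Probabilities of events depending on finitely many edges converge along this subsequence. The limit is therefore spreadable, each edge has probability at least $\rho$, and each of the countably many possible copies of $F$ has probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:template}]
Apply Theorem~\ref{thm:kallenberg} to the $r$-graph of Lemma~\ref{lem:spread}. The resulting set $B$ has measure at least $\rho$. Let $B'$ be the set of points of $(0,1)^{2^r}$ at which $B$ has density $1$ with respect to centred cubes. By the Lebesgue density theorem, $B'$ and $B$ differ by a null set.

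Fix $m\ge r$. Take independent uniform variables $\eta_s\in(0,1)$, one for each sequence $s$ of at most $r$ distinct elements of $[m]$, including the empty sequence. Let $A\subseteq[m]^r$ consist of the tuples $a$ with distinct entries such that
\[
\bigl(\eta_{a|_I}\bigr)_{I\subseteq[r]}\in B',
\]
where $a|_I$ is the subsequence of $a$ in the positions $I$. For a fixed $a$, these $2^r$ variables are independent. We may thus fix an outcome with
\begin{equation}\label{eq:size}
|A|\ge\rho\,m(m-1)\cdots(m-r+1).
\end{equation}

We claim that $A$ avoids $F$. Suppose that $\phi$ witnesses $F\to A$, where $V(F)=[k]$. For every set $S=\{v_1<\cdots<v_j\}$ contained in an edge of $F$, put
\[
t_S=\eta_{(\phi(v_1),\ldots,\phi(v_j))}.
\]
This is defined because $\phi$ is injective on each edge. By the definition of $A$, we have $t[e]\in B'$ for every edge $e$ of $F$.

For small $\delta>0$, condition the variables of Theorem~\ref{thm:kallenberg} on the event that $|\xi_S-t_S|<\delta$ for all these sets $S$. This event has positive probability, even if some of the numbers $t_S$ coincide. Under the conditioning, $\xi[e]$ is uniform on a cube centred at $t[e]$, so it lies in $B$ with probability tending to $1$ as $\delta\to0$. By the union bound, $F$ appears on $[k]$ with positive probability. This contradicts Lemma~\ref{lem:spread} and proves the claim.

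Consequently $\lambda(F)\ge|A|/m^r$. Letting $m\to\infty$ in~\eqref{eq:size} gives $\lambda(F)\ge\rho$, and Lemma~\ref{lem:lower} gives the reverse inequality.
\end{proof}

\begin{corollary}[Zero density]\label{cor:zero}
If each vertex of $F$ has the same position in all edges containing it, then $\rlt(F)=0$. Otherwise $\rlt(F)\ge r^{-r}$.
\end{corollary}

\begin{proof}
The condition says that $F\to\{(1,\ldots,r)\}$. This template has Lagrangian $r^{-r}$ and maps to every non-empty template. Apply Theorem~\ref{thm:template}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Since $k$ divides $r-1$, the claimed value equals $1-\lceil r/k\rceil/r$.

Let $A$ avoid $P^{(r)}_k$. Choose $r$ independent labels with a law attaining $\Lag(A)$, and repeat them periodically. Among any $k$ consecutive windows of length $r$, at least one is outside $A$. So at least $\lceil r/k\rceil$ of the $r$ windows in a period are outside $A$. Each window lies in $A$ with probability $\Lag(A)$, and hence $\Lag(A)\le1-\lceil r/k\rceil/r$. Theorem~\ref{thm:template} gives the upper bound.

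For the lower bound, rank the vertices of a host uniformly at random. Number the positions in each edge by $0,\ldots,r-1$, and keep the edge if the position of its lowest-ranked vertex is not divisible by $k$. Each edge is kept with probability $1-\lceil r/k\rceil/r$. In a kept edge this position is neither $0$ nor $r-1$. Thus two consecutive kept edges of an ascending path have the same lowest-ranked vertex, and its position drops by one. A kept copy of $P^{(r)}_k$ would give $k$ consecutive integers, none divisible by $k$, which is impossible.
\end{proof}

\section{Minimal digraphs and harmonic means}\label{sec:minimal}

From now on $r=2$, so templates are digraphs. A digraph with a loop avoids no $F$, so we assume that all digraphs are loopless. A \emph{digon} is a pair of vertices joined by arcs in both directions. A \emph{strong clique} is a set in which every two distinct vertices form a digon. A digraph is \emph{semicomplete} if every two distinct vertices are joined by at least one arc.

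For a digraph $D$, put $\sigma(D)=1/(1-\Lag(D))$. Let $M=M_D$ be the symmetric matrix in which $M_{uv}$ is $2$ minus the number of arcs between $u$ and $v$; in particular $M_{uu}=2$. Expanding $(\sum_vx_v)^2=1$ gives
\begin{equation}\label{eq:quad}
\frac2{\sigma(D)}=\min_x x^{\mathsf T}Mx,
\end{equation}
where $x$ ranges over probability vectors. Since $x^{\mathsf T}Mx\ge2\sum_vx_v^2$, we have $\sigma(D)\le|V(D)|$.

Call $D$ \emph{minimal} if all its non-empty proper induced subdigraphs have smaller Lagrangian. Every digraph has a minimal induced subdigraph with the same Lagrangian. The following facts are standard; compare~\cite{BES73,BGIJRVW}.

\begin{lemma}[Minimal digraphs]\label{lem:minimal}
Let $D$ be minimal, and let $x$ attain the minimum in~\eqref{eq:quad}. Then:
\begin{enumerate}[label=(\roman*)]
\item $Mx=(2/\sigma(D))\mathbf1$, and $M$ is positive definite;
\item $D$ is semicomplete;
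\item for any two disjoint digons, some digon has one vertex in each.
\end{enumerate}
Moreover, for every ordered graph $F$, the supremum defining $\lambda(F)$ is attained by a minimal digraph.
\end{lemma}

\begin{proof}
By minimality, all entries of $x$ are positive. The Lagrange condition gives $Mx=c\mathbf1$ with $c=x^{\mathsf T}Mx=2/\sigma(D)$. If $z\ne0$ has coordinate sum zero, then
\[
(x+tz)^{\mathsf T}M(x+tz)=c+t^2z^{\mathsf T}Mz.
\]
If $z^{\mathsf T}Mz\le0$, increasing $t$ until a coordinate vanishes gives a minimizer with smaller support, contrary to minimality. So $z^{\mathsf T}Mz>0$. Every vector has the form $\alpha x+z$ with $z$ of coordinate sum zero, and the quadratic form takes the value $\alpha^2c+z^{\mathsf T}Mz$ there. This proves (i).

If $u,v$ are distinct and not joined, the form vanishes at $\mathbf e_u-\mathbf e_v$. This proves (ii). If the digons $uu'$ and $vv'$ violate (iii), then each of the other four pairs carries one arc, and the form vanishes at $\mathbf e_u+\mathbf e_{u'}-\mathbf e_v-\mathbf e_{v'}$. This proves (iii).

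Finally, let $F$ have $k$ vertices. A semicomplete digraph on at least $2^{k-1}$ vertices contains a transitive tournament on $k$ vertices, to which $F$ maps. So only finitely many minimal digraphs avoid $F$, up to isomorphism.
\end{proof}

\begin{proposition}\label{prop:harmonic}
For every digraph $D$, we have $\sigma(D)\in\Sigma$.
\end{proposition}

\begin{proof}
We may assume that $D$ is minimal. Then $M$ is the Gram matrix of a basis $(b_v)$ of a lattice $L$ to which Theorem~\ref{thm:roots} applies. All squared lengths in $L$ are even. With $x$ as in Lemma~\ref{lem:minimal}, put
\[
y=\frac{\sigma(D)}2\sum_vx_vb_v.
\]
Then $\langle y,b_v\rangle=1$ for every $v$. Hence $y\in L^*$ and $\sigma(D)=2\|y\|^2$.

Write $L=\bigoplus_jL_j$ as in Theorem~\ref{thm:roots}, and $y=\sum_jy_j$ with $y_j\in L_j^*$. Squared lengths within one coset of $L_j$ in $L_j^*$ differ by even integers. Therefore $2\|y_j\|^2$ is a non-negative multiple of $4$ plus one of
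\[
0,\qquad h(p,q),\qquad 2,\qquad \frac k2\ \ (k\ge4),\qquad \frac83,\qquad 3.
\]
Since $h(1,1)=1$, $h(1,2)=4/3$ and $h(1,3)=3/2$, every such number lies in $\Sigma\cup\{0\}$. Their sum $\sigma(D)$ is positive, so it lies in $\Sigma$.
\end{proof}

\begin{definition}[Linked digraphs]
For $n\ge2$, a digraph is \emph{$n$-linked} if its vertex set is covered by a sequence $K_1,\ldots,K_t$ of strong $n$-cliques in which consecutive members share at least $n-1$ vertices.
\end{definition}

\begin{lemma}[Linking]\label{lem:linked}
Let $n\ge2$. Every minimal digraph $D$ with $\sigma(D)>2(n-1)$ is $n$-linked.
\end{lemma}

\begin{proof}
Let $x$ be as in Lemma~\ref{lem:minimal}. For each vertex $v$, the vertices that do not form a digon with $v$, including $v$ itself, have total $x$-weight at most
\[
(Mx)_v=\frac2{\sigma(D)}<\frac1{n-1}.
\]
So every strong clique on at most $n-1$ vertices can be enlarged, and hence extends to a strong $n$-clique.

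Let $C$ be a possibly empty strong clique with $|C|\le n-2$. Let $N(C)$ be the set of vertices that form a digon with every vertex of $C$. The graph of digons on $N(C)$ has no isolated vertex, by the preceding paragraph. It is connected, since digons from two different components would violate Lemma~\ref{lem:minimal}(iii).

We show by downward induction on $|C|\le n-1$ that any two strong $n$-cliques $K,K'$ containing $C$ are joined by a sequence of strong $n$-cliques whose consecutive members share at least $n-1$ vertices. This is immediate for $|C|=n-1$. For smaller $C$, take a path of digons $v_0,\ldots,v_t$ in $N(C)$ from $K\setminus C$ to $K'\setminus C$. Extend each $C\cup\{v_{i-1},v_i\}$ to a strong $n$-clique $K^i$. Any two consecutive members of $K,K^1,\ldots,K^t,K'$ contain a common set $C\cup\{v_i\}$, so the induction hypothesis joins them.

The case $C=\emptyset$ proves the lemma, because every vertex lies in a strong $n$-clique.
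\end{proof}

\section{Staircase templates}\label{sec:stair}

\begin{definition}[Staircases]
Let $(p_1,q_1),\ldots,(p_k,q_k)$ be pairs of positive integers with $p_j\le q_j$. Divide the block $[j-1,j)$ into $p_j$ equal half-open intervals, called \emph{rows}. Divide it also into $q_j$ equal half-open intervals, called \emph{columns}. A \emph{cell} is a non-empty intersection of a row and a column. The cells partition $[0,k)$ and are ordered from left to right. Two cells, possibly equal, are \emph{aligned} if they lie in a common row or a common column.

The \emph{staircase} $T$ is the digraph on the cells in which $ab$ is an arc unless $b\le a$ and $a,b$ are aligned.
\end{definition}

Thus $T$ is loopless and has $\sum_jp_j$ rows. Two distinct aligned cells are joined by one arc, directed from left to right. All other pairs of distinct cells are digons.

\begin{lemma}[Staircase value]\label{lem:value}
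The staircase $T$ satisfies $\sigma(T)=\sum_jh(p_j,q_j)$.
\end{lemma}

\begin{proof}
Put $h_j=h(p_j,q_j)$ and $s=\sum_jh_j$. The entry $(M_T)_{ab}$ is the number of rows containing both cells plus the number of columns containing both. Let $x$ be a probability vector giving mass $t_j$ to block $j$. Two applications of Cauchy--Schwarz give
\[
x^{\mathsf T}M_Tx
=\sum_{R\text{ row}}x(R)^2+\sum_{C\text{ column}}x(C)^2
\ge\sum_jt_j^2\Bigl(\frac1{p_j}+\frac1{q_j}\Bigr)
=\sum_j\frac{2t_j^2}{h_j}\ge\frac2s.
\]
Equality holds if $t_j=h_j/s$ and this mass is shared among the cells of block $j$ in proportion to their lengths. Now use~\eqref{eq:quad}.
\end{proof}

An element of $\Sigma$ can have several representations. We need one with few rows.

\begin{lemma}[Few rows]\label{lem:rows}
For every $s\in\Sigma$ with $s\ge2$, there is a staircase $T$ with $\sigma(T)=s$ and at most $2\lfloor s/2\rfloor$ rows.
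\end{lemma}

\begin{proof}
Write $s=\sum_jh(p_j,q_j)$ with $p_j\le q_j$ and with $m=\sum_jp_j$ as small as possible. Put $e_j=h(p_j,q_j)-p_j\ge0$ and $e=\sum_je_j=s-m$. Suppose that $m>2\lfloor s/2\rfloor$. Then $m\ge3$ and $0\le e<1$. We show that
\begin{equation}\label{eq:two}
1-e=\frac2a+\frac2b\qquad\text{for some integers }a,b\ge2.
\end{equation}
This suffices, because $s=(m-3)h(1,1)+h(1,a-1)+h(1,b-1)$ is then a representation with $m-1$ rows.

Put $d_j=q_j-p_j$. If $d_j=0$, then $e_j=0$. If $d_j=1$, call the summand \emph{small}; in this case
\[
e_j=\frac12-\frac1{4p_j+2}\ge\frac13.
\]
If $d_j\ge2$, call the summand \emph{large}; in this case
\[
0<1-e_j=\frac{2-(p_j-1)(d_j-2)}{p_j+q_j}.
\]
The numerator is $1$ or $2$, so $e_j=1-2/c\ge1/2$ for an integer $c\ge4$.

As $e<1$, at most two summands have $e_j>0$, and at most one is large. The possibilities for these summands are the following, where $p,p'$ denote the values $p_j$ of the small ones.
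\begin{enumerate}[label=(\roman*)]
\item There are none. Then $1-e=2/4+2/4$.
\item There is one, and it is small. Then $1-e=2/4+2/(8p+4)$.
\item There are two, both small. Then $1-e=2/(8p+4)+2/(8p'+4)$.
\item There is one, and it is large. Then $1-e=2/(2c)+2/(2c)$.
\item One is large and one is small. Then $1-e=2/c-1/2+1/(4p+2)$. Positivity forces either $c=4$, or $c=5$ and $p=1$. So $1-e=1/u$ with $u=4p+2$ or $u=15$, and $1/u=2/(4u)+2/(4u)$.
\end{enumerate}
This proves~\eqref{eq:two}, contradicting the choice of $m$. Lemma~\ref{lem:value} completes the proof.
\end{proof}

\section{A product theorem for staircases}\label{sec:product}

The product $G\times D$ of two digraphs has an arc from $(u,v)$ to $(u',v')$ when $uu'$ is an arc of $G$ and $vv'$ is an arc of $D$. It maps to both factors. The argument below adapts the method of Burr, Erd\H os and Lov\'asz for colouring products of graphs with many cliques~\cite{BEL76}. The threshold $2n-2$ also appears in the work of Brakensiek and Guruswami on colourings of powers of $K_n$~\cite{BG16}.

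\begin{lemma}[Removing a clique factor]\label{lem:retract}
Let $T$ be a staircase, let $K$ be a strong clique, and let $f:G\times K\to T$ be a homomorphism. Suppose that for every vertex $v$ of $G$ there are distinct $y,y'\in K$ such that $f(v,y)$ and $f(v,y')$ lie in the same row. Then $G\to T$.
\end{lemma}

\begin{proof}
For each $v$, choose distinct $y_v,y'_v\in K$ such that $a_v=f(v,y_v)$ and $a'_v=f(v,y'_v)$ lie in the same row and $a_v\le a'_v$. We show that $v\mapsto a_v$ is a homomorphism.

Let $uv$ be an arc of $G$. If $y_u\ne y_v$, then $a_ua_v$ is an arc of $T$. So assume that $y_u=y_v$. Then $y'_u\ne y_v$ and $y_u\ne y'_v$, so both $a'_ua_v$ and $a_ua'_v$ are arcs. Suppose that $a_ua_v$ is not an arc, so that $a_v\le a_u$ and these two cells are aligned.

If they lie in the same row, then $a_v\le a_u\le a'_u$ all lie in that row. This contradicts the arc $a'_ua_v$.

Otherwise they lie in the same column, and the row of $a_v$ precedes the row of $a_u$. Hence $a_v\le a'_v<a_u$. Columns are intervals, so $a'_v$ lies in that column too. This contradicts the arc $a_ua'_v$.
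\end{proof}

\begin{lemma}[Rainbow vertices]\label{lem:rainbow}
Let $n\ge2$, and let $T$ be a staircase with at most $2n-2$ rows. Let $K,K'$ be strong $n$-cliques, and let $f:K\times K'\to T$ be a homomorphism. Call $u\in K$ \emph{rainbow} if the cells $f(u,v)$, $v\in K'$, lie in $n$ different rows, and define rainbow vertices of $K'$ symmetrically. Then:
\begin{enumerate}[label=(\roman*)]
\item $K$ and $K'$ do not both contain a rainbow vertex;
\item neither $K$ nor $K'$ contains exactly one rainbow vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Two points of $K\times K'$ that differ in both coordinates form a digon, so their images lie in different rows.

If $u\in K$ and $v\in K'$ are both rainbow, then the $2n-1$ points of $(\{u\}\times K')\cup(K\times\{v\})$ have images in distinct rows. This proves (i).

If $u\in K$ is not rainbow, then some row contains the images of two points of $\{u\}\times K'$. Every point outside $\{u\}\times K'$ differs in both coordinates from one of these two, so its image avoids that row. If $K$ had exactly one rainbow vertex, the other vertices would thus reserve $n-1$ distinct rows, and the rainbow vertex would use $n$ further rows. This is impossible, and the same argument applies to $K'$.
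\end{proof}

\begin{theorem}[Staircase product theorem]\label{thm:product}
Let $n\ge2$, let $T$ be a staircase with at most $2n-2$ rows, and let $D_1,\ldots,D_k$ be $n$-linked digraphs. If $D_1\times\cdots\times D_k\to T$, then $D_i\to T$ for some $i$.
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Put $G=D_1\times\cdots\times D_{k-1}$, and let $f:G\times D_k\to T$ be a homomorphism. Every vertex of $G$ lies in a strong $n$-clique. Indeed, in each factor list a strong $n$-clique beginning with the given coordinate, and combine these lists term by term.

Let $K_1,\ldots,K_t$ witness that $D_k$ is $n$-linked. Suppose first that no vertex $u$ of $G$ has its cells $f(u,v)$, $v\in K_1$, in $n$ different rows. Then Lemma~\ref{lem:retract} gives $G\to T$, and the induction hypothesis applies.

Otherwise, take such a vertex $u$ and a strong $n$-clique $K$ of $G$ containing it. Call a vertex $v$ of $D_k$ rainbow if the cells $f(u',v)$, $u'\in K$, lie in $n$ different rows. Lemma~\ref{lem:rainbow}(i), applied to $K\times K_1$, shows that $K_1$ has no rainbow vertex. If $K_i$ has none, then $K_{i+1}$ has at most one, and hence none by Lemma~\ref{lem:rainbow}(ii). So $D_k$ has no rainbow vertex. Lemma~\ref{lem:retract}, applied to $K\times D_k$ with the factors interchanged, gives $D_k\to T$.
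\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be an ordered graph. By Theorem~\ref{thm:template} and Lemma~\ref{lem:minimal}, we have $\rlt(F)=1-1/\sigma(D)$ for some digraph $D$. By Proposition~\ref{prop:harmonic}, $\sigma(D)\in\Sigma$.

Conversely, let $s\in\Sigma$. Since $h(p,q)\ge\min\{p,q\}$, a value $s<2$ has the form $h(1,t)$. Then $1-1/s=(t-1)/(2t)$, and Theorem~\ref{thm:paths} applies. So assume that $s\ge2$, and put $n=\lfloor s/2\rfloor+1$. By Lemma~\ref{lem:rows}, there is a staircase $T$ with $\sigma(T)=s$ and at most $2n-2$ rows. Let $\tau=|V(T)|$, and note that $n\le s\le\tau$.

Let $\mathcal D$ contain one copy of each $n$-linked digraph that has at most $\tau+1$ vertices and does not map to $T$. This family is finite. It is non-empty, as it contains the strong clique on $\tau+1$ vertices. Let $P$ be the product of its members. Theorem~\ref{thm:product} gives
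\begin{equation}\label{eq:notT}
P\not\to T.
\end{equation}

We claim that
\begin{equation}\label{eq:all}
P\to D\qquad\text{for every digraph }D\text{ with }\sigma(D)>s.
\end{equation}
We may assume that $D$ is minimal. Then $D$ is semicomplete, and it is $n$-linked by Lemma~\ref{lem:linked}, because $s\ge2(n-1)$. Also $D\not\to T$, since $\Lag(D)>\Lag(T)$. If $D$ has at most $\tau+1$ vertices, then it is a factor of $P$, and we are done.

Otherwise, take a sequence of cliques witnessing that $D$ is $n$-linked. Each clique after the first adds at most one vertex, so some initial segment covers exactly $\tau+1$ vertices. These vertices induce an $n$-linked semicomplete digraph $D'$. A homomorphism from a semicomplete digraph to a loopless digraph is injective, so $D'\not\to T$. Hence $D'$ is a factor of $P$, and $P\to D'\to D$. This proves~\eqref{eq:all}.

It remains to turn $P$ into an ordered graph. We use the half-blowup of~\cite{CLLL26}. Put $N=\tau^{|V(P)|}+1$, and order $[N]\times V(P)$ by the first coordinate, breaking ties arbitrarily. Let $F$ be the graph on this set in which, for $i<j$, the vertices $(i,u)$ and $(j,v)$ are adjacent exactly when $uv$ is an arc of $P$. There are no edges inside a layer $\{i\}\times V(P)$.

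Projection gives $F\to P$. By~\eqref{eq:all}, every digraph avoiding $F$ therefore has $\sigma\le s$. On the other hand, suppose that $\phi$ witnesses $F\to T$. By the choice of $N$, there are $i<j$ with $\phi(i,\cdot)=\phi(j,\cdot)$. This common map is a homomorphism from $P$ to $T$, contrary to~\eqref{eq:notT}. So $T$ avoids $F$, and Theorem~\ref{thm:template} yields
\[
\rlt(F)=\lambda(F)=\Lag(T)=1-\frac1s.\qedhere
\]
\end{proof}

\section{The ordered graphs of density one half}\label{sec:half}

We finish by locating the triangle-tails within the full class of graphs with their density.

\begin{proposition}\label{prop:half}
An ordered graph $F$ has $\rlt(F)=1/2$ if and only if it is not bipartite and has an independent set $I$ such that $F-I$ contains no monotone path with two edges.
\end{proposition}

\begin{proof}
Let $T$ be the staircase of the pairs $(1,1),(1,2)$. It has three vertices, two digons and one further arc, and $\sigma(T)=7/3$. An ordered graph maps to a single arc exactly when it has no monotone path with two edges. So the set $I$ exists if and only if $F\to T$.

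If $F\not\to T$, then $\lambda(F)\ge4/7$. A minimal digraph $D$ with $\Lag(D)>1/2$ has at least three vertices, is semicomplete, and is $2$-linked by Lemma~\ref{lem:linked}. It therefore has two digons sharing a vertex, and so contains $T$. Thus $\lambda(F)\le1/2$ if and only if $F\to T$.

If $F$ is not bipartite, then a digon avoids $F$, and $\lambda(F)\ge1/2$. If $F$ is bipartite, then a digraph attaining $\lambda(F)$ has no digon, so its Lagrangian is less than $1/2$. Apply Theorem~\ref{thm:template}.
\end{proof}

The graph $Q_{2,b}$ has the triangle $\{1,2,3\}$ and the tail $3,4,\ldots,b+3$. Deleting the independent set $\{3,5,7,\ldots\}$ leaves only the edge $12$. This gives Chen's theorem. The proposition also contains the result of~\cite{BGIJRVW} that a $3$-chromatic ordered graph has density $1/2$ if deleting one edge makes it bipartite.

\section{Concluding remarks}

Theorem~\ref{thm:main} shows that the relative densities of single ordered graphs are exactly the Lagrangians of loopless digraphs. The realizing graphs are very large, and we have not tried to find small ones.

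For $r\ge3$, Theorem~\ref{thm:template} gives a formula but no explicit list of values. It does give a finite approximation. If $\lambda_m(F)$ is the maximum of $|A|/m^r$ over templates $A\subseteq[m]^r$ avoiding $F$, then~\eqref{eq:size} yields
\[
\lambda_m(F)\le\rlt(F)\le\lambda_m(F)+\frac1m\binom r2\qquad(m\ge r).
\]
For $F=P^{(r)}_2$, the avoiding templates are the independent sets of de Bruijn graphs. Hence $\rlt(P^{(r)}_2)$ is the limiting independence ratio studied in~\cite{MN26}. We do not determine this constant for even $r\ge4$, so that part of the question of Reiher, R\"odl, Sales and Schacht remains open.

\end{document}
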